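\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
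\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{abstract}
Brena and Decio proved that an area minimizing integral current which touches a
minimal surface of the same dimension to infinite order is, near the point of
contact, a multiple of that surface. We give a short proof, valid in every
dimension and codimension. It applies the second derivative test to a weighted
$L^2$ distance between the current and the surface, and it controls the nonlinear
errors by means of two explicit competitors. It uses no Whitney decomposition, no
Dir-minimizing functions and no strong approximation theorem.
\end{abstract}

\title[A short proof of unique continuation]{A short proof of unique continuation
for area minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

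\section{Introduction}

A nonzero harmonic function cannot vanish to infinite order at a point. One reason
is that the logarithm of its mean square on the ball of radius $r$ is a convex
function of $\log r$. For more general elliptic equations, this \emph{strong
unique continuation} property was obtained through weighted inequalities by
Carleman \cite{Ca} and Aronszajn \cite{Ar}. The approach through convexity is due
to Agmon \cite{Ag} and, in the form of a monotone frequency function, to Almgren
\cite{Alm} and Garofalo--Lin \cite{GL}.

Brena and Decio \cite[Theorem 1.1]{BD} established the same property for area
minimizing currents. The distance from a minimal surface takes the place of the
function.

\begin{thm}[Unique continuation]\label{main}
Let $T$ be a locally area minimizing integral $m$-current in $\R^{m+n}$ with
$0\in\spt T$, and let $\cM\subseteq\R^{m+n}$ be an $m$-dimensional minimal
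surface. Suppose that neither has boundary in $\bar\bB_1$, and that
\begin{equation}\label{contact}
\liminf_{r\searrow0}\ r^{-N}\int_{\bB_r}\dist^2(x,\cM)\dd\|T\|(x)=0
\qquad\text{for all }N\in\mathbb N.
\end{equation}
\begin{itemize}
\item[(i)] There are $r\in(0,1)$ and an integer $Q$ with
$T\res\bB_r=Q\cur{\cM}\res\bB_r$.
\item[(ii)] If in addition $\cM\cap\bB_1$ is connected and $T\res\bB_1$ is
indecomposable, then $\cM\cap\bB_1$ is orientable and
$T\res\bB_1=Q\cur{\cM}\res\bB_1$.
\end{itemize}
\end{thm}

Nearly all of \cite{BD} is devoted to (i). That proof, the only one we know of,
adapts the machinery of De Lellis and Spadaro \cite{DS2,DS3}. It constructs a
Whitney decomposition and a multivalued normal approximation on each ``interval of
flattening'', and compares their frequencies from one interval to the next. It
also imports the strong and harmonic approximation theorems of \cite{DS1}, unique
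continuation for Dir-minimizers, and a height bound.

The proof of (i) given here uses none of these. Its inputs, listed in Section
\ref{s:notation}, are textbook geometric measure theory and two basic facts on
Lipschitz $Q$-valued maps. The brief deduction of (ii) from (i) follows \cite{BD}
and, as there, quotes Almgren's bound on the dimension of the singular set.

\subsection{Short outline of the proof}
We work with a single function $\bH(r)$, a scale invariant weighted integral of
$\dist^2(\cdot,\cM)$ over the current itself. Three first variations show that
$\log\bH$ is convex in $\log r$, up to a curvature error and a cubic error
(Proposition \ref{p:convex}). Minimality bounds the cubic error by a power, larger
than one, of the height on a slightly larger cylinder (Proposition \ref{p:cubic}).

These estimates are available only at scales where $T$ is flat and $\bH$ does not
grow too fast. We do not propagate those conditions from scale to scale. Instead
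we choose a scale by maximizing
\[
\Lambda^{-1}\log\bH(r)+\bH(r)^\alpha+r-\log r
\]
over an interval, with $\alpha$ small and $\Lambda$ large. If (i) fails,
\eqref{contact} produces interior maxima at arbitrarily small radii. There, the
first order condition forces $T$ to be flat, maximality bounds the growth of
$\bH$, and the second order condition contradicts the almost convexity.

Several ingredients are borrowed or have close relatives. Krummel and
Wickramasekera \cite{KW} compute a frequency directly on the current, relative to
a plane. Frequency identities relative to a curved surface are used for stationary
varifolds in \cite{OA}, and the computation behind \eqref{divX} below is also in
\cite[Lemma 2.2]{OA}. The term $\bH^\alpha$ plays a role similar to that of the
shrinking annuli in \cite[Section 4]{Sz}.

Proposition \ref{p:cubic} is a version of Almgren's superlinear estimate
\cite{Alm,DS1}. Hirsch and Spolaor \cite{HS} obtained such an estimate for
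two-valued stationary graphs from a Gehring lemma. Our direct proof starts with a
classical squashing comparison (compare \cite{HaS}). It then builds a Lipschitz
graph from the BV estimate for slices \cite{JS,AK}, as is done in \cite{DS1}. The
difference is that we truncate the maximal function of the tilt, rather than that
of its square. This device is familiar for Sobolev maps \cite{AF,Le}. With it,
comparison with the graph gives at once an inequality to which Widman's hole
filling \cite{Wi} applies.

\subsection{Future directions}
The argument leaves two questions untouched.

\smallskip\noindent\textbf{Question 1.} Proposition \ref{p:convex} uses only that
$T$ is stationary and has no boundary. Can our choice of scale be combined with
the signed excess estimate of \cite{OA} to treat stationary integral varifolds, as
in \cite[Conjecture 1.5]{BDD}?

\smallskip\noindent\textbf{Question 2.} Is there a short proof of (ii) that avoids
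Almgren's dimension bound?

\section{Notation, height and tilt}\label{s:notation}

Open balls in $\R^{m+n}$ are denoted by $\bB_r(x)$, those in $\R^m$ by $B_r(q)$,
and geodesic balls of $\cM$ about $0$ by $\cB_r$. We omit the center when it is
the origin. A minimal surface is a smooth embedded submanifold with zero mean
curvature. The hypothesis on boundaries means that, for some $R>1$, $\partial T=0$
in $\bB_R$ and $\cM\cap\bB_R$ is a relatively closed submanifold without boundary.
We write $\mu=\|T\|$. By the monotonicity formula, \eqref{contact} implies
$0\in\cM$.

Near $0$ we orient $\cM$ by a unit $m$-vector $\vec\cM$. There the nearest point
projection $\p$ onto $\cM$ is smooth, and we set
\[
z(x)=x-\p(x),\qquad d(x)=|z(x)|,\qquad
\rho(x)=\text{the geodesic distance from $0$ to $\p(x)$}.
\]
Objects defined on $\cM$ are always evaluated at $\p(x)$. Let $P$ be the
orthogonal projection onto $T_{\p(x)}\cM$, and $S$ the one onto the approximate
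tangent plane of $T$ at $x$. Put $P^\perp=I-P$ and $S^\perp=I-S$. Linear maps
carry the Hilbert--Schmidt norm.

\begin{defn}[Tilt and height]
The \emph{unoriented} and the \emph{oriented tilt} are
\[
\sigma=|P^\perp S|=|S^\perp P|,\qquad \tau=|\vec T-\vec\cM|\le2 .
\]
Let $\varphi(s)=(1-s^2)_+^3$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$
on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $r$, the \emph{height} is
\[
\bH(r)=r^{-m-2}\int_{\bB_{2r}} d^2\,\varphi(\rho/r)\,\chi(d/r)\dd\mu .
\]
Where $\bH>0$ we write $F=\log\bH$. A dot stands for $r\frac{d}{dr}$.
\end{defn}

Since $|x|\le\rho+d$, the weight vanishes outside $\bB_{2r}$. Hence $\bH$ is of
class $C^2$ on some interval $(0,r_0]$ with $r_0<1$, and it is bounded there by
the monotonicity formula. The \emph{rescaling at scale $\kappa$} of $(T,\cM)$ is
its image under $x\mapsto x/\kappa$. Its height is $r\mapsto\bH(\kappa r)$.

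\medskip
Besides slicing, the area formula and the constancy theorem \cite{Fe,Si}, the
proof of (i) uses the following facts.
\begin{itemize}
\item[(F1)] If $x\in\spt T$, the ratio $s^{-m}\mu(\bB_s(x))$ is nondecreasing and
at least $\omega_m$, as long as the ball avoids $\spt\partial T$. Every sequence
of scales tending to $0$ has a subsequence along which the rescalings of $T$
converge, together with their mass measures, to an area minimizing cone of density
$\Theta(T,0)$ \cite[\S\S17, 34, 35]{Si}.

\item[(F2)] An integral $(m-1)$-cycle $Z$ in a closed ball with $\mass(Z)<1$
bounds an integral current $W$ in that ball with $\mass(W)\le C\mass(Z)^{1+1/m}$.
This is a weak form of the isoperimetric inequality \cite[\S30]{Si}. For $m=1$ it
holds because $Z=0$.

\item[(F3)] If $B\subseteq\R^m$ is a ball and $q,q'$ are Lebesgue points of
$\Phi\in BV(B)$, then
\[
|\Phi(q)-\Phi(q')|\le C|q-q'|\,
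\sup\big\{r^{-m}|D\Phi|(B\cap B_r(x)):\ r>0,\ x\in\{q,q'\}\big\}.
\]
This follows by summing the Poincar\'e inequalities on the convex sets
$B\cap B_r(x)$ over dyadic radii, as in the proof of \cite[Theorem 5.34]{AFP}.

\item[(F4)] Let $\mathcal A_Q(\R^n)$ be the space of sums of $Q$ Dirac masses,
with the distance
\[
\min_{\pi}\sum_i|a_i-b_{\pi(i)}|=\sup_{\Lip(u)\le1}\sum_i\big(u(a_i)-u(b_i)\big).
\]
Here $\pi$ runs over permutations, and the equality is Kantorovich duality. A
bounded Lipschitz map $f$ from a subset of $\R^m$ to $\mathcal A_Q(\R^n)$ extends
to $\R^m$, with $\Lip(f)$ and $\sup|f|$ increasing by at most a factor $C(m,n,Q)$
\cite[Theorem 1.7]{DSq}. Over each set of a countable measurable partition of
$\R^m$, the extension consists of $Q$ single-valued maps whose Lipschitz constants
are at most $C\Lip(f)$. The sum of all their graphs is an integer rectifiable
current without boundary \cite[Section 1 and Theorem 2.1]{DSsns}.
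\end{itemize}

\section{Proof of the main result}

\subsection{Strong unique continuation}
We prove (i) using the two propositions stated in Section \ref{s:estimates}. If
$\bH(r)=0$ for some $r$, then $\spt T\subseteq\cM$ near $0$, and (i) follows from
the constancy theorem. So suppose, for a contradiction, that $\bH>0$ on $(0,r_0]$.
Let $\gamma$ be the exponent of Proposition \ref{p:cubic} and put
$\alpha=\gamma/10$.

\medskip\noindent\textbf{Step 1: choice of the scale.}
Fix $\bar r\le r_0$. For $\Lambda\ge1$ consider
\[
\Psi(r)=\Lambda^{-1}F(r)+\bH(r)^\alpha+r-\log r .
\]
The sum of the last three terms tends to $+\infty$ as $r\to0$. We can therefore
choose first $s<\bar r/2$ small, and then $\Lambda$ large, so that
$\Psi(s)>\max_{[\bar r/2,\bar r]}\Psi$. By \eqref{contact} we have
$\liminf_{r\to0}r^{-\Lambda}\bH(r)=0$, hence $\Psi(a)<\Psi(s)$ for some
$a\in(0,s)$. The maximum of $\Psi$ on $[a,\bar r]$ is thus attained at some
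$r\in(a,\bar r/2)$.

At this point $\dot\Psi=0$ and $\ddot\Psi\le0$. With
$w=\Lambda^{-1}+\alpha\bH^\alpha$, these conditions read
\[
w\dot F=1-r,\qquad w\ddot F+\alpha^2\bH^\alpha\dot F^2+r\le0 .
\]
The first gives $1/(2w)\le\dot F\le1/w$, and $w\le1+\sup\bH^\alpha$. Hence, with
$c>0$ independent of $\bar r$,
\begin{equation}\label{max}
\dot F(r)\ge c,\qquad \ddot F(r)\le-c\,\big(r+\bH(r)^\alpha\big)\dot F(r).
\end{equation}
Moreover,
\begin{equation}\label{growth}
\bH((1+\delta)r)^\alpha\le\bH(r)^\alpha+\delta\qquad\text{for }0<\delta\le1 .
\end{equation}
This is trivial if $\bH((1+\delta)r)\le\bH(r)$. Otherwise it follows from
$\Psi((1+\delta)r)\le\Psi(r)$ and $\log(1+\delta)\le\delta$. Letting $\bar r\to0$,
we obtain radii $r_j\to0$ that satisfy \eqref{max} and \eqref{growth}. Put
$h_j=\bH(r_j)$.

\medskip\noindent\textbf{Step 2: the chosen scales are flat.}
Along a subsequence, the rescalings of $T$ at scale $r_j$ converge to a cone
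$T_\infty$, and those of $\cM$ converge smoothly to $\pi_0=T_0\cM$. Let
$\bH_\infty$ be the height of the pair $(T_\infty,\pi_0)$. After rescaling,
$\bH(r_j)$ and $\dot\bH(r_j)$ are integrals of uniformly convergent continuous
functions supported in $\bar\bB_2$. So they converge to $\bH_\infty(1)$ and
$\dot\bH_\infty(1)$. As $T_\infty$ is a cone, $\bH_\infty$ is constant, and
\eqref{max} gives
\[
c\,h_j\le\dot\bH(r_j)\to0 .
\]
Thus $\bH_\infty=0$, and the cone lies in $\pi_0$. By the constancy theorem,
$T_\infty=Q\cur{\pi_0}$ with $Q=\Theta(T,0)$, for a suitable orientation of $\cM$.
By the lower mass bound in (F1), the rescaled supports converge locally uniformly
to $\pi_0$. The constancy theorem and weak convergence then show that the
rescaling at scale $\kappa=r_j$ satisfies Assumption \ref{a:flat} for large $j$.

\medskip\noindent\textbf{Step 3: conclusion.}
We work with this rescaling and take $\delta=h_j^\alpha$. By \eqref{growth}, its
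height at radius $1+\delta$ is at most $2^{1/\alpha}h_j$. On the cylinder
$\bC_{1+\delta/2}$ of Assumption \ref{a:flat} we have
$\varphi(\rho/(1+\delta))\ge(\delta/4)^3$. So, for large $j$,
\[
\int_{\bC_{1+\delta/2}}d^2\dd\mu\le Ch_j^{1-3\alpha}\le h_j^{1-4\alpha}
\eqqcolon\eps .
\]
Since $\gamma(1-4\alpha)\ge6\alpha$, we have
$\eps^\gamma\le h_j^{6\alpha}\le\delta/2$. Proposition \ref{p:cubic} therefore
bounds the cubic error by $\bE\le\eps^{1+\gamma}\le h_j^{1+2\alpha}$. We insert
this in Proposition \ref{p:convex}, scale back, and use $\dot F(r_j)\ge c$ to get
\[
\ddot F(r_j)\ge-C\big(r_j^2+h_j^{2\alpha}\big)\dot F(r_j).
\]
Together with \eqref{max}, this gives $r_j+h_j^\alpha\le C(r_j^2+h_j^{2\alpha})$.
That is impossible, because $r_j\to0$ and $h_j\to0$. \qed

\subsection{Weak unique continuation}
We deduce (ii) along the lines of \cite[Section 3.2]{BD}. Let $\Sigma$ be the
relatively closed set of points of $\spt T\cap\bB_R$ near which $\spt T$ is not a
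smooth $m$-dimensional submanifold. We quote two results.
\begin{itemize}
\item $\Sigma$ has Hausdorff dimension at most $m-2$, and is empty if $m=1$
\cite{Alm,DS1,DS2,DS3}.
\item A flat $(m-1)$-chain whose support is $\cH^{m-1}$-null vanishes
\cite[4.1.20]{Fe}.
\end{itemize}

Let $\cM'$ be the component of $\cM\cap\bB_R$ that contains $\cM\cap\bB_1$. Since
$\cH^{m-1}(\Sigma)=0$, the set $\cM'\setminus\Sigma$ is connected. Let $U$ consist
of those of its points near which $\spt T$ and $\cM$ coincide. Then $U$ is open,
and $0\in U$ by (i). Suppose that $x\in\cM'\setminus\Sigma$ is a limit of points
of $U$. Near $x$ the set $\spt T$ is a smooth manifold, on which the smooth
function $\dist^2(\cdot,\cM)$ vanishes on open sets accumulating at $x$. This
function vanishes to infinite order at $x$, so $x\in U$ by (i). Hence
$U=\cM'\setminus\Sigma$.

It follows that, in $\bB_R$, the boundary of $T\res\cM'$ is supported in $\Sigma$.
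It is locally a flat chain, so it vanishes. By the constancy theorem, $T\res\cM'$
has constant nonzero multiplicity on the connected manifold $\cM'$. It therefore
orients $\cM'$, and $T\res\cM'=Q\cur{\cM'}$.

Now write $T\res\bB_1=T'+T''$, where $T'=Q\cur{\cM}\res\bB_1\neq0$ and
$T''=T\res(\bB_1\setminus\cM)$. The masses of the two pieces add up, and neither
has boundary in $\bB_1$. The masses of their boundaries in $\R^{m+n}$ add up as
well, as required by the definition of indecomposability in \cite[4.2.25]{Fe}.
Indeed, if $Z=\partial(T\res\bB_1)$ has finite mass, then $\partial T'-Z\res\cM'$
is a flat chain supported in $\Sigma$, so $\partial T'=Z\res\cM'$.
Indecomposability forces $T''=0$. \qed

\section{The cubic error and the logarithmic derivatives}\label{s:estimates}

From now on, all constants and smallness thresholds may depend on $m$, $n$,
$\Theta(T,0)$ and the original surface $\cM$, but not on the scale $\kappa$.

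\begin{ass}\label{a:flat}
The pair $(T,\cM)$ has been replaced by its rescaling at a sufficiently small
scale $\kappa$. In particular, in $\bB_{10}$ the current $T$ is area minimizing
and has no boundary, $\p$ and $\rho^2$ are smooth, and $\Lip(\rho)\le2$. Setting
$\bC_s=\{x\in\bB_{10}:\rho<s,\ d<2\}$, we require that
\[
d\le\tfrac14\ \text{ on }\spt T\cap\bC_3,\qquad
\p_\sharp(T\res\bC_3)=Q\cur{\cB_3}
\]
for an integer $Q$ with $1\le Q\le\Theta(T,0)$.
\end{ass}

Under this assumption we define the \emph{cubic error}
\[
\bE=\int_{\bC_1}(d+\tau)^3\dd\mu .
\]

\begin{prop}[Superlinear estimate]\label{p:cubic}
There are $\gamma,\eps_0\in(0,1)$ such that, under Assumption \ref{a:flat} and for
$0<\eps\le\eps_0$,
\[
\int_{\bC_{1+\eps^\gamma}}d^2\dd\mu\le\eps
\qquad\text{implies}\qquad\bE\le\eps^{1+\gamma}.
\]
\end{prop}

\begin{prop}[Almost convexity]\label{p:convex}
Under Assumption \ref{a:flat}, if $\bH(1)>0$, then
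\[
\ddot F(1)\ge-C\Big(\kappa^2+\frac{\bE}{\bH(1)}\Big)\big(1+|\dot F(1)|\big).
\]
\end{prop}

\section{Proofs of the results of Section \ref{s:estimates}}

\subsection{Geometry of the tubular neighbourhood}
We restrict $T$ and $\mu$ to $\bC_3$. For a vector $\xi$ normal to $\cM$, let
$A_\xi$ be the shape operator,
$\langle A_\xi v,v'\rangle=\langle\mathrm{II}(v,v'),\xi\rangle$, extended by zero
on the normal space. By scaling, $|A|\le C\kappa$ and $|\nabla A|\le C\kappa^2$.
Since $\cM$ is minimal, $\tr A_\xi=0$. Differentiating $x=\p+z$ gives
\begin{equation}\label{Dp}
D\p=(I-A_z)^{-1}P,\qquad Dz=I-D\p=P^\perp-A_z+O(\kappa^2d^2).
\end{equation}
Because $A_z=PA_zP$ has zero trace,
\begin{equation}\label{trA}
\tr(SA_z)=-\tr(S^\perp PA_zPS^\perp)=O(d\sigma^2).
\end{equation}
If $\theta_i$ are the principal angles between the tangent planes of $T$ and
$\cM$, then $\sigma^2=\sum\sin^2\theta_i$ and
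$1-\tau^2/2=\langle\vec T,\vec\cM\rangle=\pm\prod\cos\theta_i$. Hence
\begin{equation}\label{tilts}
\sigma\le C\tau,\qquad\tau^2=\sigma^2+O(\tau^4).
\end{equation}
The signed Jacobian of $\p$ along $T$ is
$J=\langle\vec T,\vec\cM\rangle/\det(I-A_z)$, and
$\det(I-A_z)=1+O(\kappa^2d^2)$. Recalling Assumption \ref{a:flat}, we obtain
\begin{equation}\label{J}
\p_\sharp(J\mu)=Q\,\cH^m\res\cB_3,\qquad 1-J=\tfrac12\tau^2+O(\kappa^2d^2).
\end{equation}

\subsection{Proof of Proposition \ref{p:cubic}}
Let $\beta=1/(20m)$ and $\delta=\eps^\gamma/3$. The exponent $\gamma\in(0,\beta]$
is chosen in Step 5. The constants $C$ and $L$ below do not depend on it, while
$\eps_0$ does.

\medskip\noindent\textbf{Step 1: a crude bound on $d$.}
Let $x\in\spt T\cap\bC_{1+2\delta}$ and $s=\frac12\min\{d(x),\delta\}$. Then
$\bB_s(x)\subseteq\bC_{1+3\delta}$ and $d\ge s$ on this ball, so
$\omega_ms^{m+2}\le\eps$ by (F1). Since $\gamma<2\beta<1/(m+2)$, for small $\eps$
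we get
\begin{equation}\label{sup}
d\le\eps^{2\beta}<\delta\qquad\text{on }\spt T\cap\bC_{1+2\delta}.
\end{equation}

\medskip\noindent\textbf{Step 2: comparison with a squashed current.}
Take a cutoff $\zeta=\zeta(\rho)$ with values in $[0,1]$, equal to $1$ for
$\rho\le1+\delta$, supported in $\{\rho<1+2\delta\}$, and with
$|\nabla\zeta|\le C/\delta$. Let $\Xi(x)=x-\zeta^2z$. For a unit vector $v$,
\eqref{Dp} and the Cauchy--Schwarz inequality give
\begin{align*}
|P\,D\Xi\,v|^2&=|Pv|^2+2\zeta^2\langle A_zv,v\rangle+O(d^2),\\
|P^\perp D\Xi\,v|^2&=\big|(1-\zeta^2)P^\perp v-2\zeta\langle\nabla\zeta,v\rangle z\big|^2
\le(1-\zeta^2)|P^\perp v|^2+4d^2|\nabla\zeta|^2 .
\end{align*}
Sum over an orthonormal basis of the tangent plane of $T$. By \eqref{trA} and
\eqref{sup},
\[
|D\Xi\,S|^2\le m-\zeta^2\sigma^2(1-Cd)+Cd^2/\delta^2\le m+Cd^2/\delta^2 .
\]
By the arithmetic-geometric mean inequality and $d<\delta$, the Jacobian of $\Xi$
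along $T$ is at most $1+Cd^2/\delta^2$. On $\bC_{1+\delta}$ we have $\Xi=\p$, so
$\Xi_\sharp(T\res\bC_{1+\delta})=Q\cur{\cB_{1+\delta}}$. Comparing $T$ with
$\Xi_\sharp T$ thus yields
$\mu(\bC_{1+\delta})\le Q\cH^m(\cB_{1+\delta})+C\eps/\delta^2$. By \eqref{J},
\begin{equation}\label{cacc}
\int_{\bC_{1+\delta}}\tau^2\dd\mu\le C\eps^{1-2\gamma}.
\end{equation}

\medskip\noindent\textbf{Step 3: Lipschitz truncation.}
Fix a radius $s\in[1+\delta^2,1+\delta]$ and a level
$t\in[\eps^{2\beta},\eps^\beta]$, so that $d\le t$ on $\spt T\cap\bC_s$. Define a
measure on $\cB_s$ by
\[
\nu=\p_\sharp\big(\tau\mu\res(\bC_s\cap\{\tau>t\})\big),
\]
and let $|\nu|$ be its total mass. On $\bC_s$ we have
$1-J\le Ct^2+\tau\mathbf 1_{\{\tau>t\}}$, so \eqref{J} gives
\begin{equation}\label{push}
\p_\sharp\mu\le(Q+Ct^2)\cH^m+2\nu\qquad\text{on }\cB_s .
\end{equation}
Identify $\cB_s$ with $B_s\subseteq\R^m$ by normal coordinates, and let
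\[
K=\{q\in\cB_s:\ \nu(B_r(q))\le t\,r^m\text{ for all }r>0\}.
\]
The usual covering arguments give $\nu\res K\le Ct\,\cH^m$ and the first of the
bounds
\begin{equation}\label{K}
\cH^m(\cB_s\setminus K)\le C|\nu|/t,\qquad
\mu\big(\p^{-1}(\cB_s\setminus K)\big)\le C|\nu|/t,\qquad
(\p_\sharp\mu)\res K\le(Q+Ct)\cH^m .
\end{equation}
The other two then follow from \eqref{push}.

We claim that $T$ is a $Ct$-Lipschitz graph over $K$. Let $y(x)\in\R^n$ be the
coordinates of $z(x)$ in a smooth orthonormal normal frame of $\cM$ with bounded
derivatives. By \eqref{Dp}, $|Dy\,S|\le C(\sigma+d)$. For almost every $q$, the
slice $T_q=y_\sharp\langle T,\p,q\rangle$ is an integer combination of Dirac
masses whose coefficients add up to $Q$. The function $q\mapsto\mass(T_q)$ is the
density of $\p_\sharp(|J|\mu)$, and $|J|\le1+Ct^2$. So \eqref{K} gives
$\mass(T_q)\le Q+Ct<Q+1$ for almost every $q\in K$. For such $q$ no coefficient is
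negative, that is, $T_q\in\mathcal A_Q(\R^n)$.

Let $u:\R^n\to\R$ be smooth and $1$-Lipschitz, and put $\Phi(q)=T_q(u)$. For an
$(m-1)$-form $\omega$ compactly supported in $\cB_s$, the condition $\partial T=0$
gives
\[
\int\Phi\dd\omega=T\big((u\circ y)\,\p^*\mathrm d\omega\big)
=-T\big(\mathrm d(u\circ y)\wedge\p^*\omega\big).
\]
Hence, by \eqref{tilts} and \eqref{push},
\[
|D\Phi|\le C\,\p_\sharp\big((\tau+d)\mu\big)\le C(t\,\cH^m+\nu)
\qquad\text{on }\cB_s .
\]
By (F3), $\Phi$ is $Ct$-Lipschitz on the set of its Lebesgue points in $K$. Let
$u$ range over a countable dense family, and remove a null set from $K$. By the
duality in (F4), $q\mapsto T_q$ is then $Ct$-Lipschitz on $K$. It is also bounded
by $Ct$.

Extend this map by (F4), and let $G$ be its graph over $\cB_s$, placed in $\bC_s$
through the coordinates $(\p,y)$. Then $G$ has no boundary in $\bC_s$, it projects
to $Q\cur{\cB_s}$, and its distance and oriented tilt from $\cM$ are at most $Ct$.
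So \eqref{J}, applied to $G$, gives
\begin{equation}\label{G}
\p_\sharp\|G\|\le(Q+Ct^2)\cH^m .
\end{equation}
The slices of $T-G$ vanish over $K$. By the area formula, the mass of $T-G$ over
$K$ is therefore carried by the preimage of a null subset of $K$. By \eqref{K} and
\eqref{G}, such a set carries no mass. Thus
\begin{equation}\label{agree}
T=G\ \text{ on }\p^{-1}(K),\qquad\text{and so}\qquad
\tau\le Ct\quad\mu\text{-a.e.\ on }\p^{-1}(K).
\end{equation}

\medskip\noindent\textbf{Step 4: comparison with the graph.}
By \eqref{K}--\eqref{agree}, the mass of $T-G$ in $\bC_s$ is at most $C|\nu|/t$.
By \eqref{cacc}, this is at most $C\eps^{1-2\gamma}/t^2$. Slicing by $\rho$, we
find $s'\in(s-\delta^2,s)$ such that $Z=\partial((T-G)\res\bC_{s'})$ is an
integral cycle with
\[
\mass(Z)\le C\eps^{1-2\gamma}t^{-2}\delta^{-2}\le C\eps^{1-8\beta}.
\]
Since $(1-8\beta)(1+1/m)\ge1+4\beta$, (F2) provides $W$ in $\bar\bB_5$ with
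$\partial W=Z$ and $\mass(W)\le\eps^{1+\beta}$. Minimality gives
$\mu(\bC_{s'})\le\|G\|(\bC_{s'})+\mass(W)$. Cancel the common part over $K$ and
put $\Omega=\cB_{s'}\setminus K$. By \eqref{G},
\[
\mu(\p^{-1}(\Omega))-Q\cH^m(\Omega)\le Ct^2\cH^m(\Omega)+\eps^{1+\beta}.
\]
By \eqref{J} and \eqref{K}, this implies
$\int_{\p^{-1}(\Omega)}\tau^2\dd\mu\le Ct|\nu|+2\eps^{1+\beta}$. In view of
\eqref{agree}, there is a constant $L\ge2$ such that
\begin{equation}\label{level}
\int_{\bC_{s-\delta^2}\cap\{\tau>Lt\}}\tau^2\dd\mu
\le\frac L2\int_{\bC_s\cap\{\tau>t\}}t\,\tau\dd\mu+2\eps^{1+\beta}.
\end{equation}

\medskip\noindent\textbf{Step 5: hole filling.}
Let $t_k=L^k\eps^{2\beta}$, and let $\ell$ be the largest integer with
$t_\ell\le\eps^\beta$. Since $\ell\le C|\log\eps|$, we have
$\ell\delta^2\le\delta$ for small $\eps$. For $0\le k\le\ell$ put
\[
V_k=\bC_{1+\delta-k\delta^2}\cap\{\tau>t_k\},\qquad a_k=\int_{V_k}\tau^2\dd\mu .
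\]
We have $t_k\tau\le\tau^2$ on $V_k\setminus V_{k+1}$, and $t_k\tau\le\tau^2/L$ on
$V_{k+1}$. So \eqref{level} gives, for $k<\ell$,
\[
a_{k+1}\le\frac L2(a_k-a_{k+1})+\frac12a_{k+1}+2\eps^{1+\beta},
\qquad\text{hence}\qquad
a_{k+1}\le\frac L{L+1}\,a_k+2\eps^{1+\beta}.
\]
Define $\lambda\in(0,1)$ by $L/(L+1)=L^{-\lambda}$, and choose
$\gamma=\lambda\beta/4$. We iterate, using $L^{-\ell}\le L\eps^\beta$ and
\eqref{cacc}:
\[
a_\ell\le C\eps^{\lambda\beta}\eps^{1-2\gamma}+C\eps^{1+\beta}\le C\eps^{1+2\gamma}.
\]
Finally, $\tau\le\eps^\beta$ on $\bC_1\setminus V_\ell$ and $\tau\le2$ everywhere.
By \eqref{sup} and \eqref{cacc},
\[
\int_{\bC_1}(d^3+\tau^3)\dd\mu\le\eps^{1+2\beta}+C\eps^{1+\beta-2\gamma}+2a_\ell
\le C\eps^{1+2\gamma}.
\]
For small $\eps$ this gives $\bE\le\eps^{1+\gamma}$. \qed

\subsection{Proof of Proposition \ref{p:convex}}
Write $\dv_SX=\tr(S\,DX)$. Stationarity says that $\int\dv_SX\dd\mu=0$ for every
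$C^1$ field $X$ on $\bC_3$ that vanishes for $\rho\ge1$. No cutoff in the normal
directions is needed, because $d\le\frac14$ on the support.

\medskip\noindent\textbf{Step 1: the radial field.}
On $\cB_3$ let $Y=\nabla^{\cM}(\rho^2/2)$. The curvature of $\cM$ is
$O(\kappa^2)$, so $\nabla^\cM Y=I+O(\kappa^2)$. We lift $Y$ to the field
$X=(I-A_z)Y$ on $\bC_3$, and claim that
\begin{equation}\label{divX}
\dv_SX=\dv_\cM Y-\sigma^2+O\big(\kappa^2(d^2+\sigma^2)\big).
\end{equation}
Move $\p(x)$ with tangent velocity $v$, keeping $z$ parallel in the normal bundle.
Then $x$ moves with velocity $(I-A_z)v$. Differentiating $X$ along this motion,
and then along a normal vector $\xi$, we find
\[
DX\,(I-A_z)v=(I-A_z)\nabla^\cM_vY-(\nabla_vA)_zY+\mathrm{II}(v,X),
\qquad DX\,\xi=-A_\xi Y .
\]
By the Codazzi equation, $(\nabla_vA)_zY=(\nabla_YA)_zv$, and $(\nabla_YA)_z$ has
zero trace. So the tangential block $B=P\,DX\,P$ satisfies $B=P+O(\kappa^2)$ and
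$\tr B=\dv_\cM Y+O(\kappa^2d^2)$. Therefore
\[
\tr(SB)=\tr B-\tr(S^\perp PBPS^\perp)
=\dv_\cM Y-\sigma^2+O\big(\kappa^2(d^2+\sigma^2)\big).
\]
The normal block $P^\perp DX\,P^\perp$ vanishes. The two mixed blocks nearly
cancel: for unit vectors $v$ and $\xi$,
\[
\langle DX\,v,\xi\rangle+\langle DX\,\xi,v\rangle
=\langle A_\xi(I-A_z)^{-1}v,(I-A_z)Y\rangle-\langle A_\xi v,Y\rangle=O(\kappa^2d).
\]
As $S$ is symmetric and $|P^\perp SP|\le\sigma$, they contribute
$O(\kappa^2d\sigma)$ to $\dv_SX$. This proves \eqref{divX}.

\medskip\noindent\textbf{Step 2: three first variations.}
Set
\[
b=\langle SX,z\rangle=-\langle S^\perp X,z\rangle,\qquad g=|S^\perp X|^2,
\qquad\text{so that}\qquad b^2\le d^2g,\quad g\le C\sigma^2 .
\]
For a weight $\eta=\eta(\rho)$ let $\eta^*=-m\eta-\rho\eta'$. We use the four
weights
\[
\varphi,\qquad\varphi^*,\qquad\psi=\tfrac18(1-\rho^2)_+^4,\qquad
\tilde\psi=2\psi+\psi^* .
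\]
They are $C^1$ functions of $\rho^2$ that vanish for $\rho\ge1$, and they satisfy
\begin{equation}\label{weights}
\psi'=-\rho\varphi,\qquad\tilde\psi'=-\rho\varphi^*,\qquad
\psi+|\tilde\psi|\le C\varphi,\qquad|\varphi^*|\le\varphi^*+2m\varphi .
\end{equation}
By \eqref{Dp}, each has gradient $\nabla\eta=(\eta'/\rho)V$, where
$V=(I-A_z)^{-1}Y$. The vector $V$ is tangent to $\cM$, with $V=X+O(d)$ and
$\langle V,X\rangle=\rho^2$. Hence
\[
\langle SV,z\rangle=b+O(d^2\sigma),\qquad
\langle SV,X\rangle=\rho^2-g+O(d\sigma^2).
\]
Combining these with \eqref{Dp}--\eqref{tilts}, \eqref{divX} and $\nabla d^2=2z$,
we obtain
\begin{align}
\dv_S(\eta z)&=\eta\sigma^2+\frac{\eta'}\rho\,b
+O\big(\kappa^2|\eta|d^2+(d+\tau)^3\big),\label{v1}\\
\dv_S(\eta X)&=\dv_\cM(\eta Y)-\eta\sigma^2-\frac{\eta'}\rho\,g
+O\big(\kappa^2|\eta|(d^2+\sigma^2)+(d+\tau)^3\big),\label{v2}\\
\dv_S(d^2\eta X)&=2\eta b-\eta^*d^2
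+O\big(\kappa^2|\eta|d^2+(d+\tau)^3\big).\label{v3}
\end{align}
The integral of each left-hand side over $\bC_1$ is zero.

\medskip\noindent\textbf{Step 3: conclusion.}
For $r$ near $1$ let $h(r)=r^2\bH(r)=\int r^{-m}\varphi(\rho/r)\,d^2\dd\mu$. From
here on everything is evaluated at $r=1$, and integrals are taken over $\bC_1$
with respect to $\mu$. Then
\[
h=\int\varphi\,d^2,\qquad\dot h=\int\varphi^*d^2,\qquad
\ddot h=\int\varphi^{**}d^2 .
\]
Put $\Err=\kappa^2(h+|\dot h|)+\bE$. Integrate \eqref{v3} with $\eta=\varphi$ and
$\eta=\varphi^*$, and \eqref{v1} with $\eta=\psi$ and $\eta=\tilde\psi$. By
\eqref{weights},
\begin{align}
\dot h&=2\int\varphi b+O(\kappa^2h+\bE)=2\int\psi\sigma^2+O(\Err),\label{h1}\\
\ddot h&=2\int\varphi^*b+O(\Err)=2\int\tilde\psi\sigma^2+O(\Err).\label{h2}
\end{align}
In particular $\kappa^2\int\psi\sigma^2\le C\,\Err$.

The function $\dv_\cM(\psi Y)=-\psi^*+O(\kappa^2\psi)$ is bounded by $C\varphi$
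and has integral zero on $\cM$. So \eqref{J} and \eqref{tilts} give
\[
\int\dv_\cM(\psi Y)=\int(1-J)\dv_\cM(\psi Y)=-\frac12\int\psi^*\sigma^2+O(\Err).
\]
Integrating \eqref{v2} with $\eta=\psi$ now yields
$\int\tilde\psi\sigma^2=2\int\varphi g+O(\Err)$. By \eqref{h2},
\[
\ddot h=4\int\varphi g+O(\Err).
\]
Finally, \eqref{h1}, the bound $b^2\le d^2g$ and the Cauchy--Schwarz inequality
give
\[
\dot h^2-C(\kappa^2h+\bE)|\dot h|\le\Big(2\int\varphi b\Big)^2
\le4h\int\varphi g\le h\ddot h+Ch\,\Err .
\]
Thus $h\ddot h-\dot h^2\ge-C(\kappa^2h+\bE)(h+|\dot h|)$. Since
$\log h=F+2\log r$, dividing by $h^2$ proves the proposition. \qed

\end{document}
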